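\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools, amssymb, amsthm, enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathcal P_2(\R)}
\newcommand{\C}{\mathcal C(0,1)}
\newcommand{\F}{\mathcal F}
\renewcommand{\d}{\mathop{}\!\mathrm{d}}

\title{Wasserstein Gradient Flows of the Distance Kernel MMD\\
on the Line: A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Duong, Stein, Beinert, Hertrich and
Steidl: for arbitrary initial and target measures in $\PP$, the Wasserstein
gradient flow of the maximum mean discrepancy (MMD) with kernel $-|x-y|$
exists, is unique, and is given by the unique strong solution of a Cauchy
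problem for quantile functions. We move each quantile by a scalar gradient flow,
found by inverting an integral, and observe that the trajectories do not cross.
One lemma on the continuity equation then carries both existence and uniqueness
over to the Wasserstein space. The proof needs no maximal monotone operators, no
minimizing movements and no structure theory of curves in the Wasserstein space.
\end{abstract}

\section{Introduction}

Gradient flows of MMD functionals transport an initial measure $\mu_0$ towards
a target $\nu$ and are used for sampling and generative modeling, see, e.g.,
\cite{AKSG2019}. For the negative distance kernel on the line, the functional
is, up to a constant,
\begin{equation}\label{eq:mmd}
 \F_\nu(\mu)\coloneqq-\frac12\int_{\R^2}|x-y|\d\mu(x)\d\mu(y)
 +\int_{\R^2}|x-y|\d\mu(x)\d\nu(y).
\end{equation}
Along its flow, atoms can dissolve and new atoms can form, so that the velocity
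field is in general not even continuous.

Several special cases can be treated through quantile functions. The first
summand of \eqref{eq:mmd} alone was studied in \cite{BCDP15}, and Dirac targets
in \cite{HBGS2023}. For bounded, compactly supported densities, the quantiles
solve ordinary differential equations with Lipschitz right-hand side
\cite{DFHM2014}. The recent well-posedness theory \cite{RSW2026} includes higher
dimensions, but also concerns densities. Arbitrary $\mu_0,\nu\in\PP$ are covered
by the main theorem of Duong, Stein, Beinert, Hertrich and Steidl
\cite[Thm.~4.5]{DSBHS2024}. For an explicit convex functional $F_\nu$ on
$L_2(0,1)$, it says that
\[
 g'(t)\in-\partial F_\nu(g(t)),\qquad g(0)=Q_{\mu_0},
\]
has exactly one strong solution, that this solution consists of quantile
functions, and that the corresponding measures form the only Wasserstein
gradient flow of $\F_\nu$ starting in $\mu_0$.

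The proof in \cite{DSBHS2024} has four parts. The subdifferential
$\partial F_\nu$ is computed by Rockafellar's theorem on integral functionals
\cite{R1971}. The solution comes from nonlinear semigroup theory
\cite{B1973,CL1971}, and its monotonicity from an invariance property of the
resolvent and the exponential formula. The velocity field is identified by
\cite[Thm.~8.3.1, Prop.~8.4.6]{AGS2008} and an approximation argument with three
cases. Finally, uniqueness of the Wasserstein flow is taken from the general
theory \cite[Thm.~11.2.1]{AGS2008}. The passage from $L_2(0,1)$ to measures is
made in the same way in \cite{DRSS2025}. One could instead pass through
evolution variational inequalities \cite[Thm.~11.1.4]{AGS2008}, but this again
rests on the differential calculus of \cite[Ch.~8]{AGS2008}.

In this paper, we prove the full theorem without any of these tools. Besides
basic real analysis, we use only the classical solution of the optimal
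transport problem on the line. There are two steps.
\begin{enumerate}[i)]
\item The functional $F_\nu$ does not couple different quantiles. We write down
the trajectory of each quantile and check that the order is preserved. This
already solves the Cauchy problem.
\item Every velocity field of a curve of measures is the time derivative of its
quantile functions. Applied to our solution, this shows that it is a Wasserstein
gradient flow. Applied to a competitor, it reduces uniqueness to the sum of two
subgradient inequalities.
\end{enumerate}

Both steps have precursors. The formula for the trajectories is that of
\cite[Lem.~5.1]{DSBHS2024}. There it is derived after the main theorem, and its
passage to $L_2(0,1)$ uses the regularity theory of \cite{B1973}. Our ordering
argument is a continuous-time version of \cite[Lem.~4.4]{DSBHS2024}. The
identity in ii) goes back to Gangbo, Nguyen and Tudorascu
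\cite[Sec.~4.1]{GNT2009}, see also \cite{AT2015}. The role of the intervals on
which a quantile function is constant is familiar from sticky particle dynamics
\cite{NS2009,BGSW2013}, and the final uniqueness estimate is the usual one for
monotone operators \cite{B1973}. Our contribution is to give these steps short,
self-contained proofs and to show that they suffice.

\paragraph{Outline of the paper.}
Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:1d} contains
step ii) for general convex functionals. In Section~\ref{sec:mmd}, we carry out
step i) and obtain the main result, Theorem~\ref{thm:main}.
Section~\ref{sec:further}, which is not needed for this, recovers the general
characterization theorem, the solution formula and the smoothing estimate of
\cite{DSBHS2024}.

\section{Gradient Flows and Quantile Functions}\label{sec:prelim}

We use the notions of \cite{AGS2008,DSBHS2024}. Let $(\PP,W_2)$ be the
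Wasserstein space, $\Gamma^{\rm opt}(\mu,\rho)$ the set of optimal plans between
$\mu$ and $\rho$, and $L_{2,\mu}\coloneqq L_2(\R,\mu)$. The \emph{tangent space}
$\mathrm T_\mu\PP$ is the closure in $L_{2,\mu}$ of all maps $\lambda(T-I)$ with
$\lambda>0$ and $(I,T)_\#\mu\in\Gamma^{\rm opt}(\mu,T_\#\mu)$. For
$\F\colon\PP\to(-\infty,\infty]$, the \emph{reduced Fr\'echet subdifferential}
$\partial\F(\mu)$ is the set of $\xi\in L_{2,\mu}$ with
\begin{equation}\label{eq:frechet}
 \F(\rho)-\F(\mu)\ge\inf_{\pi\in\Gamma^{\rm opt}(\mu,\rho)}
 \int_{\R^2}\xi(x)(y-x)\d\pi(x,y)+o(W_2(\mu,\rho)).
\end{equation}
Subdifferentials are empty at points where the functional is infinite.

A curve $(\gamma_t)_{t>0}$ in a metric space is \emph{locally $p$-absolutely
continuous} if there is $m\in L_{p,\rm loc}(0,\infty)$ with
$\operatorname{dist}(\gamma_a,\gamma_b)\le\int_a^bm\d t$ for all $0<a<b$. In a
Hilbert space, such a curve is differentiable a.e., and it is a primitive of its
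derivative, which lies in $L_{p,\rm loc}$ \cite[Rem.~1.1.3]{AGS2008}. A
\emph{velocity field} of a curve $\gamma$ in $\PP$ is a Borel function
$(t,x)\mapsto v_t(x)$ such that $t\mapsto\|v_t\|_{L_{2,\gamma_t}}$ is locally
integrable and
\begin{equation}\label{eq:ce}
 \int_0^\infty\!\!\int_\R
 \big(\partial_t\varphi+v_t\,\partial_x\varphi\big)\d\gamma_t\d t=0
 \qquad\text{for all }\varphi\in C_c^\infty((0,\infty)\times\R).
\end{equation}
A \emph{Wasserstein gradient flow} of $\F$ is a locally $2$-absolutely
continuous curve $\gamma$ with a velocity field such that
$v_t\in\mathrm T_{\gamma_t}\PP$ and $-v_t\in\partial\F(\gamma_t)$ for a.e.\
$t>0$.

Let $\Lambda$ be the Lebesgue measure on $(0,1)$, and let
$\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L_2(0,1)$. The word
\emph{increasing} is meant in the weak sense, and $\C\subset L_2(0,1)$ is the
closed convex cone of functions with an increasing representative. For
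$\mu\in\PP$, we set
\[
 R_\mu^-(x)\coloneqq\mu((-\infty,x)),\quad
 R_\mu^+(x)\coloneqq\mu((-\infty,x]),\quad
 Q_\mu(s)\coloneqq\min\{x:R_\mu^+(x)\ge s\}.
\]
The following is classical, see \cite[Thm.~2.18]{V2003} and
\cite[Thm.~2.9]{S2015}.

\begin{theorem}\label{thm:Q}
The map $\mu\mapsto Q_\mu$ is a bijection from $\PP$ onto $\C$ with inverse
$u\mapsto u_\#\Lambda$. The only optimal plan between $\mu$ and $\rho$ is
$(Q_\mu,Q_\rho)_\#\Lambda$. In particular, $W_2(\mu,\rho)=\|Q_\mu-Q_\rho\|$.
\end{theorem}

For convex $F\colon L_2(0,1)\to(-\infty,\infty]$, let $\partial F$ be the convex
subdifferential. A \emph{strong solution} of
\begin{equation}\label{eq:cauchy}
 g'(t)\in-\partial F(g(t))\quad\text{for a.e. }t>0,\qquad g(0)=g_0,
\end{equation}
is a continuous curve $g\colon[0,\infty)\to L_2(0,1)$ which is locally
$1$-absolutely continuous on $(0,\infty)$ and satisfies \eqref{eq:cauchy}. We
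prove uniqueness in this class, while the solution we construct is Lipschitz
continuous on $[0,\infty)$.

\section{From Cauchy Problems to Wasserstein Flows in 1D}\label{sec:1d}

We translate first the continuity equation and then the subdifferential into
the language of quantile functions.

\begin{lemma}[Velocity]\label{lem:velocity}
Let $g\colon(0,\infty)\to\C$ be locally $2$-absolutely continuous and
$\gamma_t\coloneqq g(t)_\#\Lambda$. Then $\gamma$ has a velocity field, and
every velocity field $v$ of $\gamma$ satisfies
\[
 v_t\circ g(t)=g'(t)\qquad\text{for a.e. }t>0.
\]
\end{lemma}

\begin{proof}
We regard $g$ and $g'$ as Borel functions of $(t,s)$ and put
$G(t,s)\coloneqq(t,g(t,s))$. A test function $\varphi$ has bounded first and
second derivatives, so $(t,u)\mapsto\int_0^1\varphi(t,u(s))\d s$ is Lipschitz and
Fr\'echet differentiable on $(0,\infty)\times L_2(0,1)$. Hence
$t\mapsto\int_0^1\varphi\circ G\d s$ is absolutely continuous with compact
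support, and its derivative is
$\int_0^1(\partial_t\varphi\circ G+(\partial_x\varphi\circ G)\,g')\d s$.
This derivative has integral zero, so that \eqref{eq:ce} is equivalent to
\begin{equation}\label{eq:orth}
 \int_0^\infty\!\!\int_0^1(\partial_x\varphi\circ G)\,(g'-v\circ G)\d s\d t=0
 \qquad\text{for all }\varphi.
\end{equation}

1. On each strip $[2^k,2^{k+1})\times(0,1)$, $k\in\mathbb Z$, let $v\circ G$ be
the conditional expectation of $g'$ given $G$, that is, its orthogonal
projection onto the square integrable Borel functions of $G$. Then
\eqref{eq:orth} holds and $t\mapsto\|v_t\|_{L_{2,\gamma_t}}$ is locally square
integrable. Thus $v$ is a velocity field.

2. Let $v$ be any velocity field. In \eqref{eq:orth}, take
$\varphi(t,x)=\alpha(t)\psi(x)$, where $\alpha\in C_c^\infty(0,\infty)$ is
arbitrary and $\psi$ runs through a countable $C^1$-dense subset of
$C_c^\infty(\R)$. It follows that, for a.e.\ $t$, the function
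$e\coloneqq g'(t)-v_t\circ g(t)\in L_2(0,1)$ satisfies
$\langle\psi'\circ g(t),e\rangle=0$ for all $\psi\in C_c^\infty(\R)$. Fix such a
$t$ and write $R^\pm\coloneqq R^\pm_{\gamma_t}$. The finite signed measure
$g(t)_\#(e\Lambda)$ on $\R$ has distributional derivative zero. It is therefore
a multiple of the Lebesgue measure, and so it vanishes. Evaluating it on
$(-\infty,x)$ and $(-\infty,x]$, we see that $E(s)\coloneqq\int_0^se\d\Lambda$
fulfills
\[
 E(R^-(x))=E(R^+(x))=0\qquad\text{for all }x\in\R.
\]
On $J_x\coloneqq[R^-(x),R^+(x)]$, we have $g(t)=x$ a.e. Hence the quotient
$(g(t+\delta)-g(t))/\delta$ is increasing on $J_x$ for $\delta>0$ and decreasing
on $J_x$ for $\delta<0$. Its $L_2$-limit $g'(t)$ is both, and is thus a.e.\
constant on $J_x$. The same then holds for $e$. So $E$ is affine on $J_x$ and
vanishes at the end points, which gives $E=0$ on $J_x$. Every $s\in(0,1)$ lies
in $J_x$ for $x=Q_{\gamma_t}(s)$. Therefore $E\equiv0$ and $e=0$.
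\end{proof}

\begin{lemma}[Tangent space and subdifferential]\label{lem:subdiff}
Let $F\colon L_2(0,1)\to(-\infty,\infty]$ be convex and
$\F(\mu)\coloneqq F(Q_\mu)$. For every $\mu\in\PP$, we have
$\mathrm T_\mu\PP=L_{2,\mu}$. If $\F(\mu)<\infty$, then $\xi\in L_{2,\mu}$
belongs to $\partial\F(\mu)$ if and only if
\begin{equation}\label{eq:vi}
 F(u)\ge F(Q_\mu)+\langle\xi\circ Q_\mu,u-Q_\mu\rangle
 \qquad\text{for all }u\in\C.
\end{equation}
\end{lemma}

\begin{proof}
For $\psi\in C_c^\infty(\R)$ and small $\varepsilon>0$, the map
$T\coloneqq I+\varepsilon\psi$ is increasing, so
$(I,T)_\#\mu=(Q_\mu,T\circ Q_\mu)_\#\Lambda$ is optimal by Theorem~\ref{thm:Q}.
Thus the tangent space contains the dense set $C_c^\infty(\R)$.

Again by Theorem~\ref{thm:Q}, condition \eqref{eq:frechet} is just \eqref{eq:vi}
with an additional term $o(\|u-Q_\mu\|)$. To remove this term, insert
$Q_\mu+\theta(u-Q_\mu)\in\C$ in place of $u$. Convexity gives
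$\theta\,(F(u)-F(Q_\mu))\ge\theta\,\langle\xi\circ Q_\mu,u-Q_\mu\rangle+o(\theta)$,
and we divide by $\theta$ and let $\theta\downarrow0$.
\end{proof}

Consequently, it is enough to exhibit one solution inside the cone.

\begin{theorem}\label{thm:transfer}
Let $F$ and $\F$ be as in Lemma~\ref{lem:subdiff}, and let
$g\colon[0,\infty)\to\C$ be a Lipschitz continuous strong solution of
\eqref{eq:cauchy}. Then $g$ is the only strong solution, and
$\gamma_t\coloneqq g(t)_\#\Lambda$ is the only Wasserstein gradient flow of $\F$
with $\gamma(0+)=(g_0)_\#\Lambda$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:Q}, the curve $\gamma$ is Lipschitz, starts in
$(g_0)_\#\Lambda$ and has quantile functions $g(t)$. Lemma~\ref{lem:velocity}
provides a velocity field with $-v_t\circ g(t)=-g'(t)\in\partial F(g(t))$ for
a.e.\ $t$. By Lemma~\ref{lem:subdiff}, $\gamma$ is a Wasserstein gradient flow.

Now let $f$ be either a strong solution of \eqref{eq:cauchy}, or the curve of
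quantile functions of a Wasserstein gradient flow starting in $(g_0)_\#\Lambda$.
In both cases, $f$ is locally absolutely continuous, $f(0+)=g_0$, and
\[
 F(g(t))\ge F(f(t))-\langle f'(t),g(t)-f(t)\rangle\qquad\text{for a.e. }t>0.
\]
In the first case this holds by definition. In the second it follows from
Lemmas~\ref{lem:velocity} and~\ref{lem:subdiff}, because $g(t)\in\C$. Since $g$
solves \eqref{eq:cauchy}, the inequality also holds with $f$ and $g$
interchanged. All values of $F$ involved are finite, and adding the two
inequalities yields
\[
 \frac{\d}{\d t}\,\frac12\|f(t)-g(t)\|^2
 =\langle f'(t)-g'(t),f(t)-g(t)\rangle\le0 .
\]
Hence $f=g$, which proves both uniqueness claims.
\end{proof}

\section{The MMD Flow for the Distance Kernel}\label{sec:mmd}

Fix $\nu\in\PP$. As in \cite{HBGS2023,DSBHS2024}, define for $u\in L_2(0,1)$
\begin{equation}\label{eq:Fnu}
 F_\nu(u)\coloneqq\int_0^1j(s,u(s))\d s,\qquad
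 j(s,x)\coloneqq(1-2s)x+H(x),\qquad
 H(x)\coloneqq\int_\R|x-y|\d\nu(y).
\end{equation}
For $s\in(0,1)$, the function $j(s,\cdot)$ is convex and $2$-Lipschitz. It tends
to $\infty$ as $|x|\to\infty$, because $|1-2s|<1$ and $H(x)\ge|x|-H(0)$. In
particular, $F_\nu$ is finite, convex and continuous. Moreover,
$F_\nu(Q_\mu)=\F_\nu(\mu)$ for all $\mu\in\PP$, since the second summand in
\eqref{eq:mmd} equals $\int_0^1H(Q_\mu(s))\d s$ and the first one equals
\[
 -\int_0^1\!\!\int_0^s\big(Q_\mu(s)-Q_\mu(r)\big)\d r\d s
 =\int_0^1(1-2s)\,Q_\mu(s)\d s .
\]

The gradient flow of $j(s,\cdot)$ is found by separation of variables. A dot
denotes the \emph{right} derivative in time.

\begin{lemma}[Scalar flow]\label{lem:scalar}
Let $h\colon\R\to\R$ be convex and $2$-Lipschitz with $h(x)\to\infty$ as
$|x|\to\infty$. For every $a\in\R$, there is a $2$-Lipschitz function
$x\colon[0,\infty)\to\R$ with $x(0)=a$ such that $\dot x(t)$ exists and
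$-\dot x(t)\in\partial h(x(t))$ for every $t\ge0$.
\end{lemma}

\begin{proof}
Let $q$ be the minimizer of $h$ closest to $a$. If $a=q$, take $x\equiv a$.
Otherwise we may assume $a<q$, after a reflection. On $[a,q)$, the negative
right derivative $b\coloneqq-h'_+$ is decreasing and right-continuous with
values in $(0,2]$. Hence the travel time
\[
 \tau(y)\coloneqq\int_a^y\frac{\d z}{b(z)}
\]
is an increasing homeomorphism from $[a,q)$ onto some interval $[0,t_*)$,
$t_*\le\infty$. Its difference quotients are at least $\frac12$, and its right
derivative is $1/b$ everywhere. So $x\coloneqq\tau^{-1}$ is $2$-Lipschitz and
$\dot x(t)=b(x(t))\in-\partial h(x(t))$ for all $t<t_*$. If $t_*<\infty$, extend
$x$ continuously by $x(t)\coloneqq q$ for $t\ge t_*$, and note that
$0\in\partial h(q)$.
\end{proof}

We arrive at the main result, which is \cite[Thm.~4.5]{DSBHS2024}.

\begin{theorem}\label{thm:main}
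Let $\mu_0,\nu\in\PP$, and let $\F_\nu$ and $F_\nu$ be given by \eqref{eq:mmd}
and \eqref{eq:Fnu}. The Cauchy problem
\[
 g'(t)\in-\partial F_\nu(g(t))\quad\text{for a.e. }t>0,\qquad g(0)=Q_{\mu_0},
\]
has exactly one strong solution $g$. It is $2$-Lipschitz and takes values in
$\C$. The curve $\gamma_t\coloneqq g(t)_\#\Lambda$ is the only Wasserstein
gradient flow of $\F_\nu$ with $\gamma(0+)=\mu_0$.
\end{theorem}

\begin{proof}
For $s\in(0,1)$, let $x_s$ be the function from Lemma~\ref{lem:scalar} with
$h=j(s,\cdot)$ and $a=Q_{\mu_0}(s)$. Then
\begin{equation}\label{eq:ode}
 2s-1-\dot x_s(t)\in\partial H(x_s(t))\qquad\text{for all }t\ge0.
\end{equation}

1. \emph{The trajectories do not cross.} Let $s<r$. Whenever $x_s(t)>x_r(t)$,
the monotonicity of $\partial H$ and \eqref{eq:ode} give
$\dot x_s(t)-\dot x_r(t)\le2(s-r)<0$. Thus the Lipschitz function
$\max\{x_s-x_r,0\}$ has derivative $\le0$ a.e. It vanishes at $t=0$, and so
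$x_s(t)\le x_r(t)$ for all $t\ge0$.

2. \emph{They solve the Cauchy problem.} Set $[g(t)](s)\coloneqq x_s(t)$. This
function is increasing in $s$ and $2$-Lipschitz in $t$, with $g(0)=Q_{\mu_0}$.
Hence $g$ is a $2$-Lipschitz curve in $\C$. By dominated convergence, its right
difference quotients at $t$ converge in $L_2(0,1)$ to $s\mapsto\dot x_s(t)$, so
this function is $g'(t)$ for a.e.\ $t$. For $u\in L_2(0,1)$, we integrate
\[
 j(s,u(s))\ge j(s,x_s(t))-\dot x_s(t)\,\big(u(s)-x_s(t)\big)
\]
over $s$ and obtain $-g'(t)\in\partial F_\nu(g(t))$.

The remaining assertions follow from Theorem~\ref{thm:transfer}.
\end{proof}

\section{General Functionals, Solution Formula and Smoothing}\label{sec:further}

Theorem~\ref{thm:transfer} also gives the general characterization
\cite[Thm.~3.5]{DSBHS2024}, together with uniqueness of the Wasserstein flow and
with no lower bound on $F$. Since the exponential formula is part of that
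statement, we now quote semigroup theory, for the first and only time.

\begin{cor}
Let $F\colon L_2(0,1)\to(-\infty,\infty]$ be proper, convex and lower
semicontinuous, and let $(I+\varepsilon\partial F)^{-1}$ map $\C$ into itself
for all small $\varepsilon>0$. If $g_0\in\C$ and $\partial F(g_0)\ne\emptyset$,
then \eqref{eq:cauchy} has exactly one strong solution, namely
\begin{equation}\label{eq:exp}
 g(t)=\lim_{n\to\infty}\big(I+\tfrac tn\partial F\big)^{-n}g_0 .
\end{equation}
It stays in $\C$, and $g(t)$ is the quantile function at time $t$ of the only
Wasserstein gradient flow of $\mu\mapsto F(Q_\mu)$ starting in $(g_0)_\#\Lambda$.
\end{cor}

\begin{proof}
For a proper, convex, lower semicontinuous $F$ on a Hilbert space and
$\partial F(g_0)\neq\emptyset$, the limit \eqref{eq:exp} exists and is a
Lipschitz continuous strong solution of \eqref{eq:cauchy}, see
\cite[Thm.~3.1]{B1973} and \cite{CL1971}. It lies in $\C$ because $\C$ is
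closed. Now apply Theorem~\ref{thm:transfer}.
\end{proof}

For the MMD flow, finer properties can be read off from the trajectories $x_s$.

\begin{remark}[Solution formula]
The one-sided derivatives of $H$ are $2R_\nu^\pm-1$, so the minimizers of
$j(s,\cdot)$ form the interval $[Q_\nu(s),Q_\nu(s+)]$. By the proof of
Lemma~\ref{lem:scalar}, $x_s$ is determined by
\[
 \int_{Q_{\mu_0}(s)}^{x_s(t)}\frac{\d z}{s-R_\nu^+(z)}=2t
\]
as long as it is outside this interval, and it is constant afterwards. At
continuity points of $Q_\nu$, this is the formula of
\cite[Lem.~5.1, Thm.~5.2]{DSBHS2024}.
\end{remark}

\begin{remark}[Invariance and smoothing]
Let $s<r$ and $\Delta\coloneqq x_r-x_s\ge0$. By \eqref{eq:ode}, we have
$\dot\Delta\le2(r-s)$ wherever $\Delta>0$, so that
$\Delta(t)\le\Delta(0)+2t(r-s)$. Hence $g(t)$ is continuous if $Q_{\mu_0}$ is,
which is \cite[Thm.~6.11~i)]{DSBHS2024}. If $R_\nu^+$ is $\frac1L$-Lipschitz,
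then \eqref{eq:ode} gives $\dot\Delta\ge2(r-s)-\frac2L\Delta$, and therefore
\[
 \frac{x_r(t)-x_s(t)}{r-s}\ge
 \frac{Q_{\mu_0}(r)-Q_{\mu_0}(s)}{r-s}\,\mathrm e^{-2t/L}
 +L\big(1-\mathrm e^{-2t/L}\big).
\]
This is the smoothing estimate of \cite[Thm.~6.5]{DSBHS2024}. Pointwise
arguments of a similar kind appear in the appendix of that paper.
\end{remark}

\end{document}
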